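\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Oka principle for Fueter--regular functions]{The Oka principle for Fueter--regular functions and applications}
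\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the parametric Oka principle, with approximation and jet interpolation, for Fueter--regular maps from an arbitrary domain $\Omega\subset\bH$ to the complement of a compact polynomially convex set. We also prove it for the nowhere vanishing solutions of any operator of Dirac type on an open manifold of dimension at least three (Theorems \ref{main1}, \ref{oka}). Such functions can be neither multiplied nor composed. Our main tool is a construction of rapidly oscillating solutions, which are glued by an additive splitting lemma. As applications we show that in Fueter's theory every discrete divisor is principal (Theorem \ref{main2}), that Runge's theorem holds without zeroes (Theorem \ref{zerofree}), and that every compact polynomially convex set is the set of omitted values of an entire function (Theorem \ref{values}).
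\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Quaternionic analysis has two main notions of regularity. For slice--regular functions on axially symmetric domains, Prezelj and Vlacci \cite{PV} study both Cousin problems and construct functions with prescribed zeroes, poles and jets. Bisi and Winkelmann \cite{BW2} prescribe zeroes and values over general alternative $*$-algebras. Both works use that slice--regular functions come from holomorphic ones and can be multiplied. Neither tool is available in the older theory of Fueter \cite{Fu}, which deals with the solutions $f:\Omega\to\bH$ of
\[
 Df:=\frac{\partial f}{\partial x_0}+i\frac{\partial f}{\partial x_1}+j\frac{\partial f}{\partial x_2}+k\frac{\partial f}{\partial x_3}=0,\qquad q=x_0+x_1i+x_2j+x_3k .
\]
The linear part of this theory, including the theorems of Runge and Mittag-Leffler, is classical \cite{BDS}. It produces functions vanishing on a given discrete set, but it does not keep them from vanishing elsewhere, and an unwanted nondegenerate zero survives every small perturbation. To our knowledge, even the Weierstrass theorem on prescribed zeroes has been missing.

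In complex analysis the solution of the multiplicative Cousin problem is the first instance of the Oka principle. Here we show that this principle holds in Fueter's theory, in parametric form and on all domains. Left multiplication by an imaginary unit $I$ identifies $\bH$ with $\C^2$. We call a compact subset of $\bH$ {\em polynomially convex} if it is so for at least one $I$. Finite sets and compact convex sets are examples.

\begin{theorem}[Main Theorem 1]\label{main1}
Let $\Omega\subset\bH$ be a domain and $A_0\subset\bH$ a compact polynomially convex set. The inclusion of the space of Fueter--regular maps $\Omega\to\bH\setminus A_0$ into the space of continuous maps $\Omega\to\bH\setminus A_0$ is a weak homotopy equivalence.

Likewise, for every operator of Dirac type on an open manifold of dimension at least three, the inclusion of the nowhere vanishing solutions into the nowhere vanishing continuous sections is a weak homotopy equivalence.
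\end{theorem}

All spaces carry the compact--open topology. In particular, the path components of the space of zero--free Fueter--regular functions on $\Omega$ correspond to the elements of $[\Omega,S^3]=H^3(\Omega,\Z)$. The full statement, Theorem \ref{oka}, includes approximation, jet interpolation and arbitrary pointwise lower bounds. It gives our second main result. Discrete subsets are always assumed to be closed.

\begin{theorem}[Main Theorem 2]\label{main2}
Let $Z$ be a discrete subset of a domain $\Omega\subset\bH$. For each $z\in Z$ let $m_z\in\bN$, and let $f_z$ be a Fueter--regular function without zeroes on a punctured neighbourhood of $z$, with a pole or a removable singularity at $z$. Then there is a Fueter--regular function $f$ without zeroes on $\Omega\setminus Z$ such that $f-f_z=O(|q-z|^{m_z})$ at every $z\in Z$.

In particular, every discrete subset of $\Omega$ is exactly the zero set of a Fueter--regular function on $\Omega$.
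\end{theorem}

We also obtain a zero--free Runge theorem, and proper Fueter--regular maps $\Omega\to\bH$ for every $\Omega$ (Theorem \ref{zerofree}). Moreover, every compact polynomially convex set is the set of omitted values of an entire function (Theorem \ref{values}). By contrast, a nonconstant entire slice--regular function cannot omit four affinely independent values (\cite{RZ}, improving on \cite{BW1}).

The holomorphic models for Theorem \ref{main1} are the Oka--Grauert--Gromov principle \cite{G,FP,F} and Kusakabe's theorem that complements of compact polynomially convex sets in $\C^n$, $n\ge2$, are Oka manifolds \cite{K,FW}. Their proofs compose maps with holomorphic sprays. For Dirac operators, earlier work describes the local structure of zeroes \cite{Ba,HK} or realizes given sets as parts of a zero set (\cite{T}, following \cite{EP}). Runge approximation and general position remove zeroes when there are more conditions than variables \cite{GW,AC}. In Fueter's theory the two numbers are equal.

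Our substitute for the exponential function is a solution which is small on one side of a hypersurface, large on the other, and almost orthogonal to a given direction in between (Lemma \ref{wall}). It is built in Section \ref{local} from complex phase approximate solutions and Carleman estimates, both going back to H\"ormander \cite{H}. The terms of the sum alternate between two orthogonal planes, much as lacunary series are split in \cite{RU}. Section \ref{global} globalizes the construction by the method of Cartan pairs and bumps (compare \cite{F,PV}), and Section \ref{applications} contains the applications.

\section{Preliminary results}\label{prelim}

Throughout, $M$ is a smooth, connected, noncompact Riemannian manifold without boundary, of dimension $n\ge3$, and $E,F$ are real Euclidean vector bundles over $M$ of the same positive rank. We write $|f|_K$ for the sup-norm on $K$, $\bS$ for the sphere of imaginary units of $\bH$, and $\C_I=\R+I\R$. The imaginary unit used to complexify real bundles is denoted by $\iota$, and $\re,\im$ refer to it. Operators and scalar products are extended complex linearly.

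\begin{definition}[Dirac type]
Let $D$ be a first order differential operator from $E$ to $F$ with smooth coefficients and with symbol $\sigma$, so that $D(\chi u)=\chi Du+\sigma(d\chi)u$. It is of {\em Dirac type} if $\sigma(\xi)^*\sigma(\xi)=|\xi|^2$ for all real covectors $\xi$. The solutions of $Du=0$ are called {\em regular}, and $\cR(M)$ is the space of regular sections on $M$.
\end{definition}

We fix such an operator. For the Fueter operator, $\sigma(\xi)$ and $\sigma(\xi)^*$ are the left multiplications by $\xi$ and $\bar\xi$. Other examples are the Cauchy--Riemann operators of Clifford and octonionic analysis and the twisted spin Dirac operators, with arbitrary terms of order zero.

Polarization gives
\[
 \sigma(\xi)^*\sigma(\eta)+\sigma(\eta)^*\sigma(\xi)=2\langle\xi,\eta\rangle,\qquad
 \sigma(\xi)\sigma(\eta)^*+\sigma(\eta)\sigma(\xi)^*=2\langle\xi,\eta\rangle .
\]
Hence $\cL:=-DD^*$ has the scalar principal part of the Laplacian, and the formal adjoint $D^*$ has the unique continuation property \cite{Ar}. For orthonormal covectors $\nu,\eta,\eta'$ put
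\begin{equation}\label{IJ}
 I=\sigma(\nu)^*\sigma(\eta),\qquad J=\sigma(\nu)^*\sigma(\eta').
\end{equation}
These are anticommuting orthogonal complex structures. Thus $g,Ig,Jg,IJg$ are orthonormal for every unit vector $g$.

A {\em Runge set} is a compact set $K\subset M$ whose complement has no relatively compact component. A {\em Runge domain} is a Runge set which is an $n$-dimensional submanifold with smooth boundary, possibly empty or disconnected. Runge domains exhaust $M$, and every Runge set has a basis of neighbourhoods which are Runge domains. We use the following linear results.

\begin{proposition}\label{linear}
{\rm (a)} The operator $D$ is surjective on smooth sections over $M$. A section which is regular near a Runge set $K$ is a uniform limit on $K$ of elements of $\cR(M)$.

{\rm (b)} For every smoothly bounded compact domain $L\subset M$ there is a bounded linear operator $G:L^{2n}(L,F)\to C(L,E)$ with $DGh=h$ in $\Int L$.
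\end{proposition}

Part (a) is the theorem of Lax and Malgrange \cite{La,Ma} for elliptic operators whose adjoint has unique continuation. For (b), note that a solution of $\cL w=0$ with zero boundary values satisfies $D^*w=0$. So does its extension by zero, whence $w=0$. The selfadjoint Dirichlet problem $\cL w=h$ therefore has a unique solution, which lies in $W^{2,2n}\subset C^1$, and we put $Gh=-D^*w$. Below, $G$ always refers to a fixed, sufficiently large $L$.

\begin{lemma}[Weighted solutions]\label{carleman}
Let $V_1$ be a compact convex body in a coordinate chart, $t$ one of the coordinates and $\psi=e^{\kappa t}$. For every sufficiently large $\kappa$ and all $\lambda\ge\lambda_0(\kappa)$ there is a linear operator $G_\lambda$ on smooth sections such that $DG_\lambda h=h$ in $\Int V_1$ and
\[
 |e^{-\lambda\psi}G_\lambda h|_V\le C\lambda^{1+n/2}\,|e^{-\lambda\psi}h|_{V_1}
\]
for every compact $V\subset\Int V_1$, with $C$ independent of $\lambda$ and $h$.
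\end{lemma}

\begin{proof}
For large $\kappa$, the Carleman estimate for real second order elliptic operators (\cite[Chapter VIII]{H}, \cite[Section 3]{LL}) states that
\[
 \lambda^3\|e^{\lambda\psi}w\|^2_{L^2}+\lambda\|e^{\lambda\psi}\nabla w\|^2_{L^2}\le C\|e^{\lambda\psi}\cL w\|^2_{L^2}
\]
for $w\in C_c^\infty(\Int V_1)$ and $\lambda\ge\lambda_0$. It applies to the system $\cL$, because the principal part is scalar and the lower order terms are absorbed on the left. By the Riesz representation theorem, $\cL w=h$ has a solution, linear in $h$, with $\|e^{-\lambda\psi}w\|_{L^2}\le C\|e^{-\lambda\psi}h\|_{L^2}$. On a ball $B$ of radius comparable to $1/\lambda$ about $x\in V$ the weight varies by a bounded factor, and the rescaled interior estimate reads
\[
 |w(x)|+\lambda^{-1}|\nabla w(x)|\le C\big(\lambda^{n/2}\|w\|_{L^2(B)}+\lambda^{-2}|h|_B\big).
\]
So $G_\lambda h=-D^*w$ has the required properties.
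\end{proof}

\subsection{Admissible sets and families}

\begin{definition}[Admissible set]
A {\em tube} is a set
\[
 \{v\in E_x:\ x\in M,\ |v-c(x)|\le\rho(x)\},
\]
where $c$ is a continuous section and $\rho\ge0$ a continuous function. A set $A\subset E$ is {\em admissible} if it is a tube, or if $D$ is the Fueter operator on a domain $M=\Omega\subset\bH$ and $A=\Omega\times A_0$ with $A_0$ nonempty, compact and polynomially convex.
\end{definition}

In both cases $E\setminus A\to M$ is a locally trivial fibre bundle, and the fibrewise distance $d_A$ from $A$ is continuous on $E$. A section $f$ {\em omits} $A$ where $d_A(f)>0$.

By $(P,Q)$ we denote a compact polyhedron with a possibly empty subpolyhedron. A {\em family} $f=(f_p)_{p\in P}$ consists of sections of $E$ on a common domain, jointly continuous in $(p,x)$. It is regular near a set if all $f_p$ are regular on one neighbourhood of that set. A {\em $(P,Q)$-family} is a family on $M$ with $f_p\in\cR(M)$ for $p\in Q$. A family is {\em global} if $f_p\in\cR(M)$ for all $p$.

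Let $K$ be a Runge set and $Z\subset\Int K$ a finite set with an order attached to each point. We write $\jet v$ for the collection of the corresponding jets of $v$. Choose a linear right inverse $\Lambda:\jet\cR(M)\to\cR(M)$ of the map $\jet$. The space $\jet\cR(M)$ is finite dimensional. Hence Proposition \ref{linear} (a) and interior estimates show that every $v$ regular near $K$ satisfies
\begin{equation}\label{jets}
 \jet v\in\jet\cR(M),\qquad |\Lambda\jet v|_L\le C_L|v|_K\quad\text{for compact }L\subset M.
\end{equation}

\begin{lemma}[Approximation with parameters]\label{mergelyan}
Let $K,Z$ be as above and let $\Gamma$ be a compact set of measure zero such that $K\cup\Gamma$ is Runge. Let $f$ be a $(P,Q)$-family, regular near $K$, and let $\ve>0$. There is a global family $g$ with $g_p=f_p$ for $p\in Q$, $\jet g=\jet f$ and $|g-f|_{K\cup\Gamma}<\ve$.
\end{lemma}

\begin{proof}
Consider first a single section $f$. We may smooth it without changing it near $K$. If $U$ is an open neighbourhood of $\Gamma$ of small measure, then $f-G(1_UDf)$ is regular near $K\cup\Gamma$ and uniformly close to $f$. Proposition \ref{linear} (a) now gives an approximant in $\cR(M)$.

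An approximant of $f_{p_0}$ also approximates $f_p$ for $p$ near $p_0$. For $p$ near $Q$ we use $f_{\pi(p)}$, where $\pi$ is a neighbourhood retraction onto $Q$. Patch these choices with a partition of unity on $P$ in which only the last one is active on $Q$. This gives $g$ with all the properties except interpolation. By \eqref{jets} we may then replace $g$ by $g+\Lambda\jet(f-g)$.
\end{proof}

\section{Oscillating solutions and local extension}\label{local}

\begin{definition}[Box]
A {\em box} is a set $V=\overline B\times[-H,H]$ in a chart with coordinates $(y,t)$, where $B\subset\R^{n-1}$ is a ball, with the following property. There is a smooth real function $\theta$ near $V$ such that the component $\eta$ of $d\theta$ orthogonal to $dt$ satisfies $|\eta|=|dt|$. We write $V'\Subset V$ if $V'$ is a concentric box with smaller radius and smaller height.
\end{definition}

In this section $V$ is a box, $P$ is a simplex and $s:P\to(-H,H)$ is continuous. We define subsets of $P\times V$ by
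\[
 X=\{t\le s(p)\},\qquad X^0=\{t=s(p)\},\qquad X_\ve=\{t\le s(p)-\ve\}.
\]
Our goal is the next statement. It will be essential that $\delta$ does not depend on $\ve$.

\begin{proposition}[Local extension]\label{extension}
Let $A$ be admissible and let $f$ be a global family which omits $A$ on $X$. There is $\delta>0$ such that for every $\ve>0$ some family $u$, regular near $V$, satisfies
\[
 |u|<\ve\ \text{ on }X_\ve,\qquad d_A(f+u)>\delta\ \text{ on }P\times V .
\]
\end{proposition}

\subsection{Walls}

\begin{lemma}[Wall lemma]\label{wall}
Let $g$ be a family of unit sections on $V$ and let $\ve>0$. There is a family $u$, regular near $V$, such that
\begin{itemize}
\item[(i)] $|u|<\ve$ on $X_\ve$;
\item[(ii)] at every point of $P\times V$ where $|u|\le1/\ve$ we have $t<s(p)+\ve$ and $|\langle u,g\rangle|<\ve$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose boxes $V\Subset V_1\Subset V_2$, with heights $H<H_1<H_2$. Changing $g$ by less than $\ve^2/2$ and then halving $\ve$, we may assume that $g$ is smooth on $P\times V_2$. Near $V_2$ multiply the metric by $|dt|^2$ and $D$ by $|dt|^{-1}$. The regular sections are unchanged, and now $dt,\eta$ are orthonormal. Since $n\ge3$, there is a smooth unit covector field $\eta'$ on $V_2$ orthogonal to both. Define $I,J$ by \eqref{IJ} with $\nu=dt$. The planes
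\[
 \Pi_0=\operatorname{span}(Jg,IJg),\qquad \Pi_1=\operatorname{span}(g,Ig)
\]
are orthogonal to each other. Put $N=n+7$. For a level $a\in[-H_2,H_2]$ write $r=t-a$. All estimates below are uniform in $p$, $x$, $a$ and the large parameter $\lambda$. There are four steps.

{\bf The phase.} We construct
\[
 \Phi_a=\iota\theta(y,a)+\sum_{k=1}^N r^k\Phi^{(k)}(y,a)
\]
with smooth complex coefficients such that
\begin{equation}\label{eikonal}
 d\Phi_a=dt+\iota\eta\ \text{ on }\{r=0\},\qquad \langle d\Phi_a,d\Phi_a\rangle=O(|r|^N).
\end{equation}
The first condition holds for $\Phi^{(1)}=1+\iota\eta(\partial_t)$, and it implies $\langle d\Phi_a,d\Phi_a\rangle=0$ on $\{r=0\}$. For $k\ge1$ the Taylor coefficient of $r^k$ in $\langle d\Phi_a,d\Phi_a\rangle$ is $2(k+1)\Phi^{(k+1)}$ plus an expression in the earlier coefficients. This determines $\Phi^{(2)},\dots,\Phi^{(N)}$. We have $|\re\Phi_a-r|\le C_0r^2$ for some $C_0$.

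Fix $\kappa\ge12C_0$ so large that Lemma \ref{carleman} applies on $V_1$. Put $\psi(t)=e^{\kappa t}$ and $\phi_a=\psi(a)+\psi'(a)\Phi_a$. The difference $\psi(t)-\re\phi_a$ equals $\psi(a)(e^{\kappa r}-1-\kappa r)$ up to an error of at most $\psi''(a)r^2/12$. So there is $r_0\in(0,H_2-H_1)$ with
\begin{equation}\label{gauss}
 \tfrac13\psi''(t)r^2\le\psi(t)-\re\phi_a\le\psi''(t)r^2\qquad\text{for }|r|\le r_0 .
\end{equation}

{\bf One layer.} We have
\[
 e^{-\lambda\phi_a}\cL\, e^{\lambda\phi_a}=\lambda^2\langle d\phi_a,d\phi_a\rangle+\lambda\cT+\cL ,
\]
where $\cT=D\circ\sigma(d\phi_a)^*-\sigma(d\phi_a)D^*$ is of first order with scalar symbol $2\langle\,\cdot\,,d\phi_a\rangle$. On $\{r=0\}$ the coefficient of $\partial_t$ in $\cT$ is $2\psi'(a)\ne0$. Let $v$ be $g$ or $Jg$. Trivializing $F$ and again solving for successive Taylor coefficients, we find sections $b_0,\dots,b_N$ of the complexification of $F$, polynomial in $r$, such that
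\[
 \cT b_k+\cL b_{k-1}=O(|r|^N)\qquad(b_{-1}=0),
\]
with the initial values $b_0=\sigma(dt)v/\psi'(a)$ and $b_1=\dots=b_N=0$ on $\{r=0\}$. Take a cut-off function $\beta(r)$ supported in $(-r_0,r_0)$ and equal to $1$ near $0$, and set
\[
 U_a[v]=-\lambda^{-1}\re D^*\Big(\beta e^{\lambda\phi_a}\sum_{k=0}^N\lambda^{-k}b_k\Big).
\]
On $\{r=0\}$ we have $\sigma(d\phi_a)^*b_0=v-\iota Iv$. Hence, with $\alpha=\lambda\im\phi_a$,
\begin{equation}\label{layer}
 U_a[v]=e^{\lambda\re\phi_a}\big(\cos\alpha\;v+\sin\alpha\;Iv+O(|r|+\lambda^{-1})\big)
\end{equation}
for $|r|\le r_0$, and $U_a[v]=0$ elsewhere. By \eqref{eikonal}, \eqref{gauss} and the choice of the $b_k$,
\begin{equation}\label{error}
 |DU_a[v]|\le C(\lambda|r|^N+\lambda^{-N-1})e^{-\lambda r^2/C}e^{\lambda\psi}\le C'\lambda^{1-N/2}e^{\lambda\psi}.
\end{equation}
The derivatives of $\beta$ are covered by this estimate, since they vanish near $r=0$.

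{\bf The sum of the layers.} Put
\[
 \ell=\lambda^{-1/2}(\log\lambda)^{1/4},\qquad a_j=s(p)+j\ell\quad(j\ge0),\qquad \omega=e^{\lambda(\psi(t)-\psi(a_0))}.
\]
Let $v_j=Jg$ for even $j$ and $v_j=g$ for odd $j$. On $V_1$ define
\[
 U=e^{-\lambda\psi(a_0)}\sum_{a_j\le H_2}U_{a_j}[v_j],\qquad u=U-G_\lambda DU .
\]
Terms with $a_j\ge H_1+r_0$ vanish on $V_1$, so $U$ and $DU$ depend continuously on $p$. Thus $u$ is a family, regular near $V$. The sum has $O(\lambda^{1/2})$ terms, so \eqref{error} and Lemma \ref{carleman} give
\[
 |u-U|\le C\lambda^{(n+5-N)/2}\omega=C\lambda^{-1}\omega\quad\text{on }V.
\]
At a point of $P\times V$ put
\[
 d_j=|t-a_j|/\ell,\qquad \mu=\exp\big(-\lambda\ell^2\psi''(t)/4\big).
\]
Then $\mu\to0$ and $\ell/\mu\to0$ uniformly as $\lambda\to\infty$. Let $m_j=e^{\lambda(\re\phi_{a_j}-\psi(t))}$ if $|t-a_j|\le r_0$, and $m_j=0$ otherwise. By \eqref{gauss},
\begin{equation}\label{weights}
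 m_j\le\mu^{4d_j^2/3}\ \text{ for all }j,\qquad m_j\ge\mu\ \text{ if }d_j\le1/2 .
\end{equation}
In particular $\sum m_j(1+d_j)$ is bounded, and \eqref{layer} yields
\begin{equation}\label{expansion}
 u=\omega\Big(\sum_{j\ge0}m_je_j+O(\ell)\Big),
\end{equation}
where $e_j$ is a unit vector in $\Pi_0$ for even $j$ and in $\Pi_1$ for odd $j$.

{\bf Conclusion.} On $X_\ve$ we have $\omega\to0$ uniformly, which proves (i).

Suppose $t\ge a_0$ and choose $j$ with $d_j\le1/2$. Every other index $k$ of the same parity has $d_k\ge3/2$, so by \eqref{weights} the corresponding weights have sum $O(\mu^3)$. Project \eqref{expansion} orthogonally onto the plane $\Pi_0$ or $\Pi_1$ containing $e_j$. This removes all terms of the opposite parity, and for large $\lambda$ we get
\begin{equation}\label{lower}
 |u|\ge\omega\mu/2\qquad\text{where }t\ge a_0 .
\end{equation}
Where $t\ge a_0+\ell/10$ we have $\omega\ge e^{\lambda\ell/C}$, so $|u|\to\infty$ uniformly there.

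Where $t\le a_0+\ell/10$, every odd index has $d_j\ge9/10$. The odd weights therefore have sum $O(\mu^{27/25})=o(\mu)$. Since $g\perp\Pi_0$, formula \eqref{expansion} gives $|\langle u,g\rangle|=o(\omega\mu)$. Using $\omega\le1$ for $t\le a_0$ and \eqref{lower} for $t\ge a_0$, we conclude that
\[
 |\langle u,g\rangle|\le o(1)\,(1+|u|)\qquad\text{where }t\le a_0+\ell/10 .
\]
So (ii) holds for large $\lambda$.
\end{proof}

\begin{lemma}\label{tube}
Let $A$ be admissible and contained in a tube $A'$, and let $\delta>0$. Suppose that a global family $f$ satisfies $d_A(f)>\delta$ on $X$ and $d_{A'}(f)>\delta$ on $X^0$. Then the conclusion of Proposition \ref{extension} holds with this $\delta$.
\end{lemma}

\begin{proof}
Let $c,\rho$ define $A'$. Extend $(f-c)/|f-c|$ from $X^0$ to a family $g$ of unit sections on $V$, independent of $t$ in an orthonormal frame. It is enough to treat small $\ve$. So we may assume that $d_A(f)>\delta+\ve$ on $X$, that $|f-c|+\rho+\delta<1/\ve$ on $P\times V$, and that
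\[
 \langle f-c,g\rangle>\rho+\delta+\ve\qquad\text{where }|t-s(p)|\le\ve .
\]
Take $u$ from Lemma \ref{wall}. The inequality $d_A(f+u)>\delta$ is immediate on $X_\ve$ and where $|u|>1/\ve$. At all other points $|t-s(p)|<\ve$ and $|\langle u,g\rangle|<\ve$, hence $|f+u-c|>\rho+\delta$.
\end{proof}

\subsection{Polynomially convex sets}

Now $D$ is the Fueter operator on $\Omega$. We identify $\bH$ with $\C^2$ by a fixed $I\in\bS$ for which $A_0$ is polynomially convex. Before a wall can be built, the values on $X^0$ must be moved out of a large ball. We push them along holomorphic discs, in the spirit of \cite{FG}. The discs come from Anders\'en--Lempert theory, as in \cite{K,FW}.

\begin{lemma}\label{waves}
Let $\gamma>0$ and let $Y$ be a finite union of pairwise disjoint closed cubes, all sufficiently small in terms of $V$ and $\gamma$. Let $a_1,\dots,a_d:X\to\bH$ be continuous and vanish for $x\notin Y$. For every $\ve>0$ there are a global family $w$ and a function $\zeta:X\to\C_I$, with $|\zeta|\le1$ on $X$ and $|\zeta|=1$ on $X^0$, such that
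\[
 |w|<\ve\ \text{ on }X_\ve,\qquad \Big|w-\sum_{k=1}^d\zeta^ka_k\Big|<\ve+\gamma\sum_{k=1}^d|a_k|\ \text{ on }X .
\]
\end{lemma}

\begin{proof}
Regard $\nu=\nabla t/|\nabla t|$ as a unit quaternion. Discard the cubes which miss $V$. In each of the others pick a point $x^*\in V$, and near this cube set
\[
 e_0=\nu(x^*)I,\qquad e=e_0-\langle e_0,\nu\rangle\nu,\qquad I'=\bar\nu e/|e|\in\bS .
\]
At $x^*$ we have $e=e_0$ and $I'=I$. So, if the cubes are small, $e\ne0$ and $|I'-I|<\gamma$ on pairwise disjoint neighbourhoods of them. There we define
\[
 \Phi=\iota\langle e_0,x\rangle+\frac{t-s(p)}{|\nabla t|}\big(|e|-\iota\langle e_0,\nu\rangle\big).
\]
On $\{t=s(p)\}$ we have $\nabla\Phi=|e|\nu(1+\iota I')$, and $(1+\iota I')(1-\iota I')=0$.

After an arbitrarily small uniform change, the $a_k$ are smooth on $P\times\bH$ and compactly supported in these neighbourhoods. Write $e^{\lambda\Phi}=\alpha+\iota\beta$ and put
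\[
 w^0=\re\sum_ke^{k\lambda\Phi}(a_k-\iota I'a_k)=\sum_k(\alpha+I'\beta)^ka_k,\qquad \zeta=\alpha+I\beta .
\]
Outside the neighbourhoods put $w^0=0$ and $\zeta=1$. For large $\lambda$, both required inequalities hold for $w^0$ with $\ve/2$ in place of the bound $\ve$. Where $t<s(p)+1/\lambda$, the identity above gives
\[
 |Dw^0|\le C\big(1+\lambda|t-s(p)|\big)e^{-\lambda|t-s(p)|/C}.
\]
Let $h_p$ equal $Dw^0_p$ on this set and $0$ elsewhere. Then $h_p\to0$ in $L^{2n}$ as $\lambda\to\infty$, uniformly in $p$. So $w_p^0-Gh_p$ is uniformly close to $w_p^0$, and it is regular near the Runge set $V\cap\{t\le s(p)\}$. Approximate it there by an element of $\cR(\Omega)$. This element also approximates $w^0$ on the fibres of $X$ over all nearby parameters. A partition of unity on $P$ gives $w$.
\end{proof}

\begin{lemma}\label{automorphisms}
Let $A_0\subset\{|z|<R\}$ and let $f:X\to\C^2\setminus A_0$ be continuous. There are holomorphic automorphisms $\Psi_\xi$ of $\C^2$, depending continuously on $\xi\in X$ together with their inverses, such that $|\Psi_\xi|<R$ on $A_0$ and $|\Psi_\xi(f(\xi))|>R+1$.
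\end{lemma}

\begin{proof}
We follow the method of \cite{FR}. The space $X$ is contractible and $\C^2\setminus A_0$ is connected. So there is a homotopy $\gamma_\tau$ in $\C^2\setminus A_0$ from $f$ to a constant of norm $R+2$, and we may take $\partial_\tau\gamma_\tau(\xi)$ continuous. By polynomial convexity there are polynomials $\pi_1,\dots,\pi_m$ with $\max_l|\pi_l|>1$ on the image of $\gamma$ and $\max_l|\pi_l|<1$ on a compact neighbourhood $A_1\subset\{|z|<R\}$ of $A_0$. Consider the time dependent polynomial vector fields
\[
 z\longmapsto\frac{\sum_l\pi_l(z)^k\,\overline{\pi_l(\gamma_\tau(\xi))^k}}{\sum_l|\pi_l(\gamma_\tau(\xi))|^{2k}}\;\partial_\tau\gamma_\tau(\xi).
\]
The path $\gamma_\tau(\xi)$ is a trajectory. As $k\to\infty$ the fields tend to zero uniformly on $A_1$. Fix $k$ so large that the trajectories starting in $A_0$ stay in $\Int A_1$ for $0\le\tau\le1$.

Every polynomial vector field on $\C^2$ is a finite sum of complete holomorphic vector fields (\cite{AL,FR}; see statement $(*)$ in \cite{FK}). Our fields have bounded degree. Hence they can be written as $\sum_lc_l(\xi,\tau)\Theta_l$, with finitely many fixed complete fields $\Theta_l$ and continuous real coefficients. Divide $[0,1]$ into $N$ equal intervals, and on the $j$-th one compose the flows of the $\Theta_l$ for the times $c_l(\xi,j/N)/N$. By the Gronwall argument for Euler's method, the resulting automorphisms converge to the time one map on $A_0\cup\{f(\xi)\}$, uniformly in $\xi$. Take $N$ large.
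\end{proof}

\begin{proof}[Proof of Proposition \ref{extension}]
{\bf Proof for tubes.} Apply Lemma \ref{tube} with $A'=A$.

{\bf Proof for $A=\Omega\times A_0$.} Take $R$ and $\Psi_\xi$ as in Lemma \ref{automorphisms}. By compactness there are $\delta\in(0,1)$ and $R_1>R+2$ such that, for all $\xi\in X$, we have $|\Psi_\xi(f(\xi))|<R_1$ and
\begin{equation}\label{radii}
 |\Psi_\xi(q)|<R\ \text{ if }\dist(q,A_0)\le\delta,\qquad |\Psi_\xi(q)|<R_1-1\ \text{ if }|q|\le R+1 .
\end{equation}
Choose $J\in\bS$ orthogonal to $I$. For $z$ in the shell $\mathcal S=\{R\le|z|\le R_1+1\}$ and $\zeta\in\C_I$ define
\[
 \Delta(z,\zeta)=z+\zeta\sqrt{\max(R_1^2|z|^{-2}-1,\,0)}\;Jz .
\]
Since $\zeta Jz\perp z$, for $|\zeta|\le1$ we have
\begin{equation}\label{disc}
 |z|\le|\Delta(z,\zeta)|\le\max(|z|,R_1),
\end{equation}
with equality on the right if $|\zeta|=1$.

Choose $\gamma_0>0$ so that $|q-\Psi_\xi^{-1}(z)|<\gamma_0$ implies $|\Psi_\xi(q)-z|<1/16$ for all $\xi\in X$ and $z\in\mathcal S$. Taylor expansion in $\zeta$ gives continuous functions $b_1,\dots,b_d$ on $X\times\mathcal S$ with
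\[
 \Big|\Psi_\xi^{-1}(\Delta(z,\zeta))-\Psi_\xi^{-1}(z)-\sum_{k=1}^d\zeta^kb_k(\xi,z)\Big|<\frac{\gamma_0}3\qquad(|\zeta|\le1).
\]
Fix $\gamma>0$ with $\gamma\sum_k\sup|b_k|<\gamma_0/3$. Consider the closed cubes of side $3h/2$ which are centred at points of $h\Z^4$ and meet $V$, with $h$ so small that Lemma \ref{waves} applies for $\gamma$. The residues of the centres modulo $2h\Z^4$ sort them into $16$ classes of pairwise disjoint cubes. For $l=1,\dots,16$ choose a continuous function $0\le\chi_l\le1$ supported in the cubes of the $l$-th class, so that at every point of $V$ some $\chi_l$ equals $1$.

Now let $\ve>0$. We construct global families $f^0=f,f^1,\dots,f^{16}$ such that $z^l=\Psi_\xi(f^l(\xi))$ satisfies
\begin{equation}\label{shell}
 R+1-l/16<|z^l|<R_1+l/16\qquad\text{on }X .
\end{equation}
Given $f^{l-1}$, apply Lemma \ref{waves} to $a_k=\chi_l^kb_k(\xi,z^{l-1})$ with the tolerance $\min(\ve/17,\gamma_0/3)$, and put $f^l=f^{l-1}+w$. Our choices give
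\[
 |z^l-\Delta(z^{l-1},\chi_l\zeta)|<1/16 .
\]
With \eqref{disc} this proves \eqref{shell}. It also shows that $|z^l|>|z^{l-1}|-1/16$ on $X$, and that $|z^l|>R_1-1/16$ at the points of $X^0$ where $\chi_l=1$. Therefore $|z^{16}|>R$ on $X$ and $|z^{16}|>R_1-1$ on $X^0$.

By \eqref{radii} we have $d_A(f^{16})>\delta$ on $X$ and $|f^{16}|>R+1$ on $X^0$. Apply Lemma \ref{tube} to $f^{16}$, the tube $\{|v|\le R\}$ and the tolerance $\ve/17$. If $u'$ is the resulting family, then $u=f^{16}-f+u'$ has the required properties.
\end{proof}

\section{Cartan's splitting lemma and the Oka principle}\label{global}

In this section we prove the following precise form of Theorem \ref{main1}.

\begin{theorem}[Oka principle]\label{oka}
Let $A\subset E$ be admissible. Let $S$ be the union of a Runge set $K$ and a locally finite collection of pairwise disjoint smoothly embedded closed $n$-balls in $M\setminus K$. Let $W\subset S$ be open in $M$, let $Z\subset S$ be a discrete set with orders $m_z\in\bN$, and let $\ve$ be a positive continuous function on $M$. Any of these sets may be empty.

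Suppose that a $(P,Q)$-family $f$ is regular near $S$ and omits $A$ on $M\setminus W$. Then there is a homotopy $f^\tau$, $0\le\tau\le1$, of families omitting $A$ on $M\setminus W$, with $f^0=f$, such that
\begin{itemize}
\item[1)] $f^1_p\in\cR(M)$ for all $p\in P$;
\item[2)] $f_p^\tau=f_p$ for all $p\in Q$ and all $\tau$;
\item[3)] $|f^\tau-f|<\ve$ on $S$ for all $\tau$;
\item[4)] $f_p^1$ and $f_p$ have the same $m_z$-jet at each $z\in Z$, for all $p\in P$.
\end{itemize}
\end{theorem}

Theorem \ref{main1} is the case where $S=\varnothing$, $P$ is a simplex, $Q=\partial P$, and $A$ is $\Omega\times A_0$ or the zero section. (For $A_0=\varnothing$ both spaces are contractible.)

\subsection{Splitting and gluing on Cartan pairs}

We call $(K,V)$ a {\em Cartan pair} if $K$ is a Runge set, $V$ is a box and $K\cap V=V\cap\{t\le0\}$. If $V'\Subset V$, then $K\cup V'$ is Runge. Indeed, a path in $M\setminus K$ with endpoints outside $V'$ can be led around $V'$ within the connected set $\Int V\setminus(K\cup V')$.

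In this subsection jets are taken on a given finite subset of $\Int K$. An {\em $\ve$-correction on $K$} is a global family $v$ with $|v|_K<\ve$, $\jet v=0$ and $v_p=0$ for $p\in Q$.

\begin{lemma}[Splitting lemma with estimates]\label{splitting}
Let $(K,V)$ be a Cartan pair and $V'\Subset V$. There is a constant $C$ with the following property. If $\ve>0$ and a family $u$, regular near $V$, satisfies $|u|_{K\cap V}<\ve$, then there is a global family $v$ with
\[
 \jet v=0,\qquad |v|_K\le C\ve,\qquad |v-u|_{V'}\le C\ve .
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\Int V)$ equal to $1$ near $V'$. The family $h=D(\chi u)=\sigma(d\chi)u$ satisfies $|h|\le\ve\sup|d\chi|$ on some open neighbourhood $U$ of $K\cup V'$. So $\chi u-G(1_Uh)$ is regular on $U$ and differs from $\chi u$ by $O(\ve)$, with a constant independent of $U$ and $u$. By Lemma \ref{mergelyan}, approximate it within $\ve$ on $K\cup V'$ by a global family $v'$. In view of \eqref{jets}, $v=v'-\Lambda\jet v'$ is as required.
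\end{proof}

\begin{lemma}[Gluing lemma]\label{gluing}
Let $(K,V)$ be a Cartan pair and $V'\Subset V$. Let $f$ be a global family such that $f_p$ omits $A$ on $K\cap V$ for all $p$, and on $V$ for $p\in Q$. For every $\ve>0$ there is an $\ve$-correction $v$ on $K$ such that $f+v$ omits $A$ on $V'$.
\end{lemma}

\begin{proof}
{\bf Proof for a simplex $P$ and $Q=\partial P$.} Let $H'<H$ be the heights of the two boxes. Choose $0<s_0<H'<s_1<H$ so that all $f_p$ omit $A$ on $V\cap\{t\le s_0\}$. The parameters for which $f_p$ omits $A$ on $V$ form an open neighbourhood $Q'$ of $Q$. Take a continuous $s:P\to[s_0,s_1]$ equal to $s_0$ off $Q'$ and to $s_1$ on an open neighbourhood $Q''$ of $Q$. Then $f$ omits $A$ on $X$.

Let $\delta$ be given by Proposition \ref{extension}, and let $u$ correspond to a tolerance $\ve'<\min(s_0,s_1-H')$. Then $|u|<\ve'$ on $P\times(K\cap V)$ and on $Q''\times V'$. Lemma \ref{splitting} gives a global family $v'$ with $\jet v'=0$, $|v'|_K\le C\ve'$ and
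\[
 d_A(f+v')>\delta-C\ve'\ \text{ on }P\times V',\qquad |v'|\le(C+1)\ve'\ \text{ on }Q''\times V' .
\]
Put $v_p=\alpha(p)v'_p$, where $\alpha:P\to[0,1]$ is continuous, vanishes on $Q$ and equals $1$ off $Q''$. Since $Q''\times V'\subset X$ and $d_A(f)$ has a positive minimum on $X$, this family works for small $\ve'$.

{\bf Proof for general $(P,Q)$.} Triangulate the pair and use induction on the number of simplices not in $Q$. If there are none, take $v=0$. Otherwise let $P_0$ be one of least dimension, so that $P_0\cap Q=\partial P_0$. Choose $V'\Subset V''\Subset V$. The first part gives an arbitrarily small correction $v$ over $P_0$ such that $f+v$ omits $A$ on $V''$. Extend $v$ by zero to $Q$, and then to $P$ by a neighbourhood retraction onto $Q\cup P_0$ and a cut-off function. It is still a small correction on $K$, so $f+v$ omits $A$ on $K\cap V$ for all $p$. Now apply the induction hypothesis to $f+v$, the pair $(P,Q\cup P_0)$ and the Cartan pair $(K,V'')$.
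\end{proof}

We call $L$ a {\em collar extension} of a Runge domain $K$ if $L$ is obtained by attaching an embedded outer collar $\partial K\times[0,1]$ to $K$.

\begin{lemma}\label{collar}
Let $L$ be a collar extension of a Runge domain $K$. Let $f$ be a global family such that $f_p$ omits $A$ on $\partial K$ for all $p$, and on $L\setminus\Int K$ for $p\in Q$. For every $\ve>0$ there is an $\ve$-correction $v$ on $K$ such that $f+v$ omits $A$ on $L\setminus\Int K$.
\end{lemma}

\begin{proof}
Put $\Sigma=\partial K$. Identify an open neighbourhood of $L\setminus\Int K$ with $\Sigma\times\R$, with coordinates $(y,\tau)$, so that $K$ and $L$ meet it in $\{\tau\le0\}$ and $\{\tau\le1\}$. Choose it so small that $f_p$ omits $A$ on $\{\tau\le0\}$ for all $p$, and on $\Sigma\times\R$ for $p\in Q$. For smooth $h:\Sigma\to[0,1]$ the set $K_h=K\cup\{\tau\le h(y)\}$ is a Runge domain.

Let $\|dh\|_{C^4}\le1$ and $t=\tau-h(y)$. The condition $|\eta|=|dt|$ in the definition of a box says that, on each level set of $t$, the function $\theta$ has unit gradient for the induced metric multiplied by $|dt|^2$. For $|t|\le3$ and all such $h$, these metrics on $\Sigma$ are uniformly positive and bounded in $C^4$. Near a given point of $\Sigma$ we can take for $\theta$ the normal Fermi coordinate of a coordinate hyperplane through that point. By the inverse function theorem it is smooth in $(y,t)$ over a ball which does not depend on $h$. Hence there are closed coordinate balls $B_1,\dots,B_m$ in $\Sigma$, whose open concentric halves cover $\Sigma$, such that
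\[
 V_{h,l}=\{y\in B_l,\ |\tau-h(y)|\le2\}
\]
is a box for all these $h$. Each $(K_h,V_{h,l})$ is a Cartan pair.

Let $\chi_1,\dots,\chi_m$ be a partition of unity subordinate to the halves. Pass from $h=0$ to $h=1$ by adding $\chi_1/N,\dots,\chi_m/N$ in turn and repeating this $N$ times. For large $N$ every intermediate function satisfies $\|dh\|_{C^4}\le1$. At each step
\[
 K_{h+\chi_l/N}\subset K_h\cup\{y\in\tfrac12B_l,\ |\tau-h(y)|\le1\}.
\]
Apply Lemma \ref{gluing} at each of the $mN$ steps. Take the correction smaller than $\ve/(mN)$ on $K_h$, and so small that $A$ is still omitted on $\{-2\le\tau\le h(y)\}$. The sum of the corrections is the required $v$.
\end{proof}

\subsection{Proof of the Oka principle}

\begin{proposition}\label{cobordism}
Let $K\subset\Int L$ be Runge domains, with jets taken on a finite subset of $\Int K$. Let $U$ be an open neighbourhood of $L$ and $T$ a closed set containing $U\setminus\Int K$. Let $f$ be a $(P,Q)$-family which is regular near $K$ and omits $A$ on $T$.

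For every $\ve>0$ there is a homotopy $f^\tau$ of families omitting $A$ on $T$, starting at $f$ and constant for $p\in Q$ and off $U$, such that $|f^\tau-f|_K<\ve$, $\jet f^1=\jet f$, and $f^1$ is regular near $L$.
\end{proposition}

\begin{proof}
As $K$ is Runge, every component of the cobordism $L\setminus\Int K$ meets $\partial L$. Therefore it carries a Morse function, minimal on $\partial K$ and maximal on $\partial L$, with distinct critical values and no critical point of index $n$ (apply \cite[Theorem 8.1]{Mi} to the reversed cobordism). Since there is no interior local maximum, the union of $K$ with a regular sublevel set is a Runge domain. Homotopies can be concatenated, so we may assume that there is at most one critical point.

{\bf The noncritical case.} Here $L$ is a collar extension of $K$. Lemmas \ref{mergelyan} and \ref{collar} give a global family $g$ which equals $f$ over $Q$, has the same jets, and omits $A$ on $L\setminus\Int K$. We take it $\ve$-close to $f$ on $K$, and so close that the linear homotopy from $f$ to $g$ omits $A$ on $K\cap T\supset\partial K$. For a slightly larger collar extension $L'\subset U$, the family $g$ omits $A$ on the collar $Y=L'\setminus\Int K$.

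The linear homotopy and the families $f,g$ define a section of the pull-back of the bundle $E\setminus A$ over
\[
 \big(P\times[0,1]\times\partial K\big)\cup\big((P\times\{0,1\}\cup Q\times[0,1])\times Y\big).
\]
This subcomplex is a deformation retract of $P\times[0,1]\times Y$, so the section extends. Together with the linear homotopy on $K$, we get a homotopy $g^\tau$ from $f$ to $g$ over $L'$. Choose $0\le\chi\le1$ supported in $\Int L'$ and equal to $1$ near $L$. Put $f^\tau(x)=g^{\tau\chi(x)}(x)$ on $L'$ and $f^\tau=f$ elsewhere.

{\bf The critical case.} Let $\Gamma$ be the descending disc of the critical point. Its dimension is less than $n$. By Morse theory, $K\cup\Gamma$ has arbitrarily small neighbourhoods $K'$ which are smooth compact domains ambient isotopic to $L$, and of which $L$ is a collar extension. These sets are Runge, hence so is their intersection $K\cup\Gamma$.

Lemma \ref{mergelyan} gives a global family $g$ close to $f$ on $K\cup\Gamma$, equal to $f$ over $Q$ and with the same jets. If the approximation is good enough, the linear homotopy omits $A$ on $T\cap U'$ for some neighbourhood $U'\subset U$ of $K\cup\Gamma$. Take $0\le\chi\le1$ supported in $U'$ and equal to $1$ near $K\cup\Gamma$. The homotopy $f+\tau\chi(g-f)$ ends at a family which is regular near one of the domains $K'$. It remains to apply the noncritical case to $K'\subset L$.
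\end{proof}

\begin{proof}[Proof of Theorem \ref{oka}]
Enlarging $K$ and the balls slightly, we may assume that $K$ is a Runge domain and $Z\subset\Int S$. Choose Runge domains $K=L_0,L_1,L_2,\dots$ exhausting $M$, with $L_{k-1}\subset\Int L_k$, whose boundaries miss the balls. To obtain $L_k$, add to a large compact set the balls which it meets, take a thin smooth neighbourhood, and fill in the relatively compact components of the complement.

The set $K_k=L_{k-1}\cup(S\cap L_k)$ is the disjoint union of $L_{k-1}$ and finitely many balls, so it is a Runge domain. Let $U_k\subset L_{k+1}$ be an open neighbourhood of $L_k$ whose closure misses the balls outside $L_k$. The closed set $T=M\setminus W$ contains $U_k\setminus\Int K_k$.

Starting from $f^{(0)}=f$, apply Proposition \ref{cobordism} successively to $K_k\subset L_k$, with jets on $Z\cap L_k$ and a tolerance $\ve_k$. The $k$-th homotopy ends at a family $f^{(k)}$ which is regular near $L_k$ and still equals $f$ near the balls outside $L_k$. So the induction can continue. We choose $\ve_k$ smaller than $2^{-k-1}$ times each of the positive numbers
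\[
 1,\qquad \min_{L_k}\ve,\qquad \min_{P\times(T\cap L_l)}d_A(f^{(l)})\quad(l<k).
\]
Run the $k$-th homotopy on the interval $[1-2^{1-k},1-2^{-k}]$. The resulting homotopy converges locally uniformly as $\tau\to1$ to a global family $f^1$. The choice of the $\ve_k$ shows that $f^1$ omits $A$ on $T$ and that 3) holds. Property 2) holds at every step. So does 4), and it passes to the limit because regular sections which converge locally uniformly converge with all derivatives.
\end{proof}

\begin{remark}\label{topology}
Let $K$ be a Runge domain. The proof shows that $M$ is obtained from $S$ by attaching collars and handles of index at most $n-1$. Hence, if the fibre of $E\setminus A$ is $(n-2)$-connected, every continuous section omitting $A$ on $\partial S$ extends to one omitting $A$ on $M\setminus\Int S$. This applies to finite sets $A_0\subset\bH$. It also applies to all tubes, because $\xi\mapsto\sigma(\xi)v$ is injective for $v\ne0$, so the rank of $E$ is at least $n$.
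\end{remark}

\section{Applications to divisors, approximation and omitted values}\label{applications}

A {\em discrete divisor} on $M$ consists of a discrete set $Z$ and, for each $z\in Z$, a regular section $f_z$ on a punctured neighbourhood of $z$ such that
\begin{equation}\label{loj}
 |f_z(x)|\ge c_z\dist(x,z)^{k_z}
\end{equation}
for some $c_z>0$ and $k_z\in\bN$. Regular sections cannot be divided, so we compare them by the order of their difference. For Fueter--regular functions, agreement to an order greater than $k_z$ implies $f_z^{-1}f\to1$ at $z$.

\begin{theorem}[Principal divisors]\label{divisor}
For every discrete divisor on $M$ and all $m_z\in\bN$ there is a regular section $f$ without zeroes on $M\setminus Z$ such that each $f-f_z$ extends regularly across $z$ with vanishing $m_z$-jet.
\end{theorem}

\begin{proof}
We may assume $m_z\ge k_z$. Choose a locally finite collection of disjoint closed balls $B_z$ about the points of $Z$, such that \eqref{loj} holds on a neighbourhood of $B_z$ with $z$ removed. Let $W_z$ be smaller concentric open balls, and put $S=\bigcup B_z$, $W=\bigcup W_z$.

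Let $h_0=\sum\chi_zf_z$, where $\chi_z\in C_c^\infty(W_z)$ equals $1$ near $z$. Then $Dh_0$ extends smoothly by zero across $Z$, so $Dh_0=Dv$ for a smooth section $v$ on $M$. The section $h=h_0-v$ is regular on $M\setminus Z$, and $f_z-h$ extends regularly across $z$.

By Remark \ref{topology}, applied to slightly larger balls, there is a continuous section $g$ without zeroes on $M\setminus Z$ which equals $f_z$ near $B_z$. Let $A$ be the graph of a continuous section on $M$ which equals $-h$ off $W$. It is a tube of radius zero. The section $g-h$ extends continuously to $M$, is regular near $S$ and omits $A$ off $W$.

Theorem \ref{oka} gives $u\in\cR(M)$ which omits $A$ off $W$, has the same $m_z$-jets as $g-h$, and is $\ve_z$-close to $g-h$ on $B_z$, for any prescribed $\ve_z>0$. Put $f=h+u$. It has no zeroes off $W$. On $B_z$ we have $f-f_z=u-(g-h)$. Interior estimates and Taylor's formula give
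\[
 |f-f_z|\le C_z\ve_z\dist(\,\cdot\,,z)^{k_z}\quad\text{on }W_z ,
\]
with $C_z$ independent of $u$. If $C_z\ve_z<c_z$, then $f$ has no zeroes on $W_z\setminus\{z\}$ either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The components of $f_z$ are harmonic and grow at most like a negative power of $|q-z|$. Their singular parts are therefore finite sums of terms $\pi_l(q-z)/|q-z|^{2l+2}$ with polynomials $\pi_l$. So $|q-z|^{2k}f_z$ is real analytic near $z$ for large $k$, and it vanishes at most at $z$. The \L ojasiewicz inequality \cite{Lo} bounds the modulus of a real analytic function from below by a constant times a power of the distance to its zero set. This gives \eqref{loj}, and Theorem \ref{divisor} applies.

The invertible real linear map
\begin{equation}\label{simple}
 f_*(q)=3x_0+x_1i+x_2j+x_3k
\end{equation}
is Fueter--regular. The last assertion follows by taking $f_z(q)=f_*(q-z)$ and $m_z=2$.
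\end{proof}

\begin{theorem}[Runge theorem without zeroes]\label{zerofree}
Let $K\subset M$ be a Runge set and $\rho\ge0$ a continuous function on $M$. A section $f$ which is regular near $K$ and satisfies $|f|>\rho$ on $K$ is a uniform limit on $K$ of sections $g\in\cR(M)$ with $|g|>\rho$ on all of $M$. In particular, every domain $\Omega\subset\bH$ admits a proper Fueter--regular map to $\bH$.
\end{theorem}

\begin{proof}
Let $A=\{|v|\le\rho\}$. The section $f$ is regular and omits $A$ on a Runge domain containing $K$ in its interior. By Remark \ref{topology} it extends from there to a continuous section omitting $A$ on $M$. Apply Theorem \ref{oka}. For the last assertion take $K=\varnothing$ and let $\rho$ be an exhaustion function.
\end{proof}

\begin{theorem}[Omitted and prescribed values]\label{values}
Let $\Omega\subset\bH$ be a domain.
\begin{itemize}
\item[1)] For every compact polynomially convex set $A_0\subset\bH$ there is a Fueter--regular function with $f(\Omega)=\bH\setminus A_0$.
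\item[2)] For distinct $a_1,\dots,a_m\in\bH$ and pairwise disjoint discrete sets $Z_1,\dots,Z_m\subset\Omega$ there is a Fueter--regular function on $\Omega$ with $f^{-1}(a_l)=Z_l$ for all $l$.
\end{itemize}
\end{theorem}

\begin{proof}
1) Choose an infinite locally finite sequence of disjoint closed balls $B_l\subset\Omega$. From \eqref{simple}, translations and real dilations produce invertible affine regular maps $f_l$ such that $f_l(B_l)$ misses $A_0$ and the sets $f_l(\frac12B_l)$ cover $\bH\setminus A_0$. As $\bH\setminus A_0$ is connected, some continuous map $\Omega\to\bH\setminus A_0$ equals $f_l$ near each $B_l$. Theorem \ref{oka} gives a regular map $f:\Omega\to\bH\setminus A_0$ as close to each $f_l$ on $B_l$ as we wish. (If $A_0$ is empty, use any graph $A$ which the continuous map omits.) By the homotopy invariance of the degree, $f(B_l)\supset f_l(\frac12B_l)$ for all $l$.

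2) Put $A_0=\{a_1,\dots,a_m\}$. Near a small closed ball $B_z$ about $z\in Z_l$ take the map $a_l+f_*(q-z)$, which omits $A_0$ except at $z$. We choose the balls disjoint and locally finite. By Remark \ref{topology} these maps extend to a continuous map on $\Omega$ which omits $A_0$ off $Z=\bigcup Z_l$. Apply Theorem \ref{oka} with $W=\bigcup\Int\frac12B_z$ and interpolation of $1$-jets on $Z$. As in the proof of Theorem \ref{divisor}, a sufficiently good approximant also omits $A_0$ on $W\setminus Z$.
\end{proof}

The hypothesis $n\ge3$ cannot be dropped, since by Liouville's theorem Theorem \ref{zerofree} fails for holomorphic functions on $\C$ with $\rho=1$. We do not characterize all compact sets $A_0$ for which Theorem \ref{oka} holds. The last example shows that it can fail for a smoothly embedded closed cell, so some convexity assumption is needed.

\begin{example}
Let $A_0$ be the hemisphere $\{|q|=1,\ x_0\ge0\}$. Its complement is connected. Define $\varphi=x_0$ on $\{|q|<1,\ x_0>0\}$ and $\varphi=0$ on the rest of $\bH\setminus A_0$. This function is locally convex on $\bH\setminus A_0$. If $f:\bH\to\bH\setminus A_0$ is Fueter--regular, then $\varphi\circ f$ is therefore subharmonic, with values in $[0,1)$. If also $|f|>1$ on the closed unit ball, the maximum principle on large annuli gives $\varphi(f(q))\le1-|q|^{-2}$ for $|q|\ge1$. In particular $\varphi(f(2))\le3/4$.

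Now take the function equal to $2$ near the closed unit ball and to $9/10$ near the point $q=2$. It is regular near this Runge set and extends to a continuous map $\bH\to\bH\setminus A_0$. By the inequality above, it cannot be approximated there by regular maps $\bH\to\bH\setminus A_0$.
\end{example}

\end{document}
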